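# Memory forces nonlinearity in quantum reservoir computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most input encodings used in quantum reservoir computing are known to be nonlinear. We show that nonlinearity is unavoidable, and determine how much of it there must be. Let $C_k$ be the single-shot information processing capacity of the reservoir state at polynomial degree $k$, so that $C_1$ is its linear memory. For independent binary, uniform or Gaussian inputs, every encoding in every dimension obeys $C_2\ge (C_1-1)^2/2$ once $C_1\ge1$, and this bound is optimal at each such value of $C_1$. Every even degree has capacity at least of order $C_1^k$ at large memory, and the total capacity is at least $e^{C_1/2}$. Both the power and the exponential rate are optimal. In particular, no linear encoding stores more than one input's worth of memory per shot.

## I. Introduction

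Quantum reservoir computing (QRC) drives a fixed quantum system with a time series and trains only a linear readout [1]. A useful reservoir must both remember its input and transform it nonlinearly. Govia, Ribeill, Rowlands and Ohki [2] asked where the nonlinearity comes from. They called an encoding linear if all expectation values depend linearly on the input, examined the schemes then in use, and found most of them nonlinear. Their conclusion is qualitative and has exceptions. It also leaves open what general linear channels and dissipative encodings can achieve.

Later work has derived the input dependence of qubit and Gaussian reservoirs [3], and has shown that linear dynamics cannot add to the expressive power of preprocessed features [4]. The standard quantitative measure is the information processing capacity [5], which can now be computed exactly for a given model [6]. Trade-offs between memory and nonlinearity have been studied in several families of reservoirs [7–9]. Shot noise has been included in the capacity [10] and related to quantum Fisher information [11,12]. To our knowledge, none of this work gives a lower bound on nonlinearity that holds for every reservoir.

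In this paper we prove such bounds, using only the positivity of the density matrix. With $C_k$ the single-shot capacity at degree $k$ and $y_+=\max(y,0)$, we show that

$$
C_2\ge\tfrac12(C_1-1)_+^2,\qquad \sum_{k\ge0}C_kz^k\ge\exp\Big(\frac{zC_1}{1+z}\Big)\quad(z>0).
$$

We also bound each even degree separately, and construct encodings that show how far these bounds are optimal.

The closest mathematical precedents lie outside QRC. For commuting states and $z=1$, the second inequality is a form of the level-one inequality of Talagrand and Chang [13]. The matrix hypercontractive inequality of Ref. [14] gives quantum analogues that depend on the dimension. Our bounds do not. To obtain them we strengthen the trace bound of Oliveira and Tropp for matrix Gaussian and Rademacher series [15,16] to an operator inequality.

Section II defines the capacities and derives the bounds. Sections III and IV apply them to finite and infinite dimensional reservoirs, and Section V concludes. Two longer arguments are in the appendices.

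## II. Input encodings

An encoding is a measurable map $x\mapsto\rho(x)$ from a finite or countable list of inputs $x=(x_1,x_2,\dots)$ to density operators on a separable Hilbert space. This covers two situations:

1. **A single input step.** Here $x$ lists the components of the current input vector, and $\rho(x)$ is the state after the input channel.
2. **The whole reservoir.** Here $x$ is the input history, and $\rho(x)$ is the present state. The dynamics may be discrete or continuous.

We call an encoding *commuting* if all $\rho(x)$ commute. The outcome distribution of a fixed discrete measurement on any reservoir, written as a diagonal matrix, is a commuting encoding.

The $x_i$ are independent and identically distributed, symmetric, and of unit variance. We assume that their monic orthogonal polynomials satisfy

$$
p_{m+1}(y)=y\,p_m(y)-\beta_m p_{m-1}(y),\qquad 0\le\beta_m\le m. \tag{1}
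$$

This holds for Gaussian inputs ($\beta_m=m$), uniform inputs ($\beta_m=3m^2/(4m^2-1)$), and binary inputs ($\beta_1=1$, all others zero). It implies $\mathbb E\,p_m^2=\beta_1\cdots\beta_m\le m!$, and that the moments are at most Gaussian. The nonzero products $\prod_i p_{\alpha_i}(x_i)$, once normalized, therefore form an orthonormal basis $\{h_\alpha\}$. We write $\Pi_k$ for the projection onto total degree $|\alpha|=k$, acting entrywise on matrix functions.

Let $\bar\rho=\mathbb E\rho(x)$ and $\rho_f=\mathbb E[f(x)\rho(x)]$. If we estimate a normalized real target $f$ by one measurement of an observable $O$, the mean squared error is $1-2\operatorname{Tr}\rho_fO+\operatorname{Tr}\bar\rho O^2$. The capacities are accordingly

$$
c(f)=\sup_{O}\big(2\operatorname{Tr}\rho_fO-\operatorname{Tr}\bar\rho O^2\big),\qquad C_k=\sum_{|\alpha|=k}c(h_\alpha), \tag{2}
$$

with $O$ bounded and Hermitian. This is Personick's estimation problem [17], and $c(f)$ is the state-level quantity of Ref. [11]. As in Ref. [2], all observables count as nodes of the reservoir.

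We have $C_0=1$, and $C_1=\sum_i c(x_i)$ is the linear memory. Since $c(f)=0$ exactly when $\rho_f=0$, all expectation values are affine in $x$ exactly when $C_k=0$ for every $k\ge2$. Such encodings are called linear.

Each bound below is continuous and nondecreasing in $C_1$, so it suffices to prove it for $n<\infty$ inputs and dimension $d<\infty$. Indeed, averaging over the $x_i$ with $i>n$ leaves the capacities of functions of the first $n$ inputs unchanged. For a finite-rank projection $P$, the encoding $P\rho P\oplus\operatorname{Tr}[(I-P)\rho]$ amounts to restricting Eq. (2) to observables $POP+o(I-P)$, with $o$ real. Its capacities are no larger than the original ones, and converge to them as $P\uparrow I$ because $POP\to O$ strongly. For commuting encodings we choose $P$ diagonal in a common eigenbasis. Finally, we restrict to the support of $\bar\rho$.

Completing the square in Eq. (2) now gives

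$$
c(f)=\operatorname{Tr}\bar\rho L_f^2,\qquad \rho_f=\tfrac12(\bar\rho L_f+L_f\bar\rho), \tag{3}
$$

with $L_f$ Hermitian. We write $L_i=L_{x_i}$ and define

$$
Y(x)=\sum_i x_iL_i,\qquad S=\sum_iL_i^2 .
$$

For a matrix function $F(x)$, let

$$
\varphi(F)=\mathbb E\operatorname{Tr}[\rho(x)F(x)],\qquad \|F\|^2=\mathbb E\operatorname{Tr}[\bar\rho F(x)^\dagger F(x)].
$$

The functional $\varphi$ is positive and normalized, so it obeys the Cauchy–Schwarz and Jensen inequalities. Equation (3) gives

$$
\varphi(Y)=\varphi(S)=C_1. \tag{4}
$$

Rescaling $O$ in Eq. (2) shows that $|\operatorname{Tr}\rho_fO|^2\le c(f)\operatorname{Tr}\bar\rho O^2$. Expanding a Hermitian function $F$ in the $h_\alpha$ and using Cauchy–Schwarz, we obtain

$$
|\varphi(\Pi_kF)|\le\sqrt{C_k}\,\|\Pi_kF\|. \tag{5}
$$

Each of our bounds comes from a choice of $F$ in Eq. (5).

### A. Quadratic order

Assume $C_1>0$, and set $U=\varphi(Y^2)$ and $X=\sum_i\operatorname{Tr}\bar\rho L_iSL_i$. Equation (4) gives $U\ge C_1^2$. From Eq. (3),

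$$
\varphi(YS+SY)=\tfrac12\sum_i\operatorname{Tr}\big[(\bar\rho L_i+L_i\bar\rho)(L_iS+SL_i)\big]=\operatorname{Tr}\bar\rho S^2+X .
$$

Hence $0\le\varphi\big((Y-S)^2\big)=U-X$.

Next write $Y^2=S+Q$, where

$$
Q=\sum_{i<j}x_ix_j(L_iL_j+L_jL_i)+\sum_i(x_i^2-1)L_i^2
$$

satisfies $\Pi_2Q=Q$. Using orthogonality and $\beta_2\le2$,

$$
\|Q\|^2=\sum_{i<j}\|L_iL_j+L_jL_i\|^2+\beta_2\sum_i\|L_i^2\|^2\le2\sum_{i,j}\|L_jL_i\|^2=2X\le2U .
$$

Equation (5) then gives $U-C_1=\varphi(Q)\le\sqrt{2UC_2}$. Since $\sqrt U\ge C_1$,

$$
\sqrt{2C_2}\ge\sqrt U-\frac{C_1}{\sqrt U}\ge C_1-1. \tag{6}
$$

For bounded inputs, $|x_i|\le B$, the nonlinearity must also mix different inputs. Let $C_2^\times=\sum_{i<j}c(x_ix_j)$. We bound the diagonal part of $Y^2$ by $\varphi(\sum_ix_i^2L_i^2)\le B^2C_1$ and apply Eq. (5) to the first sum in $Q$ only. The same steps give

$$
C_2^\times\ge\tfrac12(C_1-B^2)_+^2. \tag{7}
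$$

### B. All orders together

Let $A(x)=Y(x)-S/2$. We first show that, for arbitrary Hermitian matrices $L_i$ and $0<t<1$,

$$
\sum_{k\ge0}\Big(\frac{1-t}{t}\Big)^k\,\mathbb E\big[(\Pi_ke^{tA})^2\big]\le I. \tag{8}
$$

At $t=1/2$ this reads $\mathbb E\,e^{Y-S/2}\le I$, whose trace is the bound given by the methods of Refs. [15,16]. The proof differentiates a time-dependent norm, in the spirit of Gross's treatment of hypercontractivity [18].

Let $b_i$ map the normalized polynomial of degree $m$ in $x_i$ to $\sqrt{\beta_m}$ times that of degree $m-1$. Let $\mathcal N=\sum_kk\Pi_k$. By Eq. (1), multiplication by $x_i$ equals $b_i+b_i^\dagger$, and $\sum_ib_i^\dagger b_i\le\mathcal N$. On $\mathbb C^d$-valued polynomials the $b_i$ commute with the $L_j$. For every real $g$ we therefore have

$$
0\le\sum_i(L_i-gb_i)^\dagger(L_i-gb_i)\le S-gY+g^2\mathcal N. \tag{9}
$$

Let $A_R$ be the compression of multiplication by $A$ to polynomials of degree at most $R$. For a constant unit vector $v\in\mathbb C^d$, define

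$$
\chi(t)=r^{\mathcal N}e^{tA_R}v,\qquad r=\sqrt{(1-t)/t}.
$$

Conjugation by $r^{\mathcal N}$ multiplies $b_i$ by $1/r$ and $b_i^\dagger$ by $r$. With $g=r+1/r$, differentiation in the $L^2$ inner product gives

$$
\frac{d}{dt}\langle\chi,\chi\rangle=\Big\langle\chi,\Big(\frac{2\dot r}{r}\mathcal N+gY-S\Big)\chi\Big\rangle .
$$

Our choice of $r$ makes $2\dot r/r=-1/[t(1-t)]=-g^2$, so the derivative is nonpositive by Eq. (9). As $t\to0$ we have $\Pi_ke^{tA_R}v=O(t^k)$, and hence $\chi(t)\to v$. It follows that $\langle\chi,\chi\rangle\le1$ for $0<t<1$.

To remove the cutoff, note that $b_i$ and $b_i^\dagger$ have norm at most $\sqrt{j+1}$ on polynomials of degree at most $j$. Both $A^jv$ and $A_R^jv$ thus have $L^2$ norm at most $K^j\sqrt{j!}$, with $K$ independent of $R$. They coincide for $j\le R$. Summing the exponential series shows that $e^{tA_R}v\to e^{tA}v$ in $L^2$, and Fatou's lemma gives Eq. (8).

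Now take the $L_i$ of Eq. (3), so that $\varphi(A)=C_1/2$. For $z>0$ set $t=z/(1+z)$. Jensen's inequality, Eq. (5) and Cauchy–Schwarz give

$$
e^{tC_1}\le\varphi(e^{tA})^2\le\Big(\sum_kz^kC_k\Big)\Big(\sum_kz^{-k}\|\Pi_ke^{tA}\|^2\Big)\le\sum_kz^kC_k, \tag{10}
$$

where the last step is Eq. (8).

### C. Individual even orders

Equation (10) does not say which degrees carry the capacity. To isolate one degree, we need test functions whose lower-degree terms can be controlled.

Call $W(x)=\sum_ix_iW_i$ a *link* if its coefficients, which may be rectangular, satisfy

$$
\sum_iW_i^\dagger W_i\le I,\qquad\sum_iW_iW_i^\dagger\le I.
$$

A *chain* of length $\ell$ is a $d\times d$ product of $\ell$ links and any number of constant contractions. The intermediate dimensions are arbitrary. The adjoint of a link is a link, and a contraction can be absorbed into a neighboring link.

Let $\mu_\ell$ be the supremum of $|\varphi(F)|$ over chains of length $\ell$. Then $\mu_0=1$. Each $\mu_\ell$ is finite, because a link has operator norm at most $(\sum_ix_i^2)^{1/2}$.

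Split a chain of length $2j$ as $FG$, with factors of lengths $j-1$ and $j+1$. The inequality $|\varphi(FG)|^2\le\varphi(FF^\dagger)\varphi(G^\dagger G)$ gives $\mu_{2j}^2\le\mu_{2j-2}\mu_{2j+2}$. If $\mu_2\ge1$, induction yields $\mu_{2j+2}\ge\mu_2\mu_{2j}$. For even $\ell<k$, with $k$ even, we then have

$$
\mu_k\ge\mu_2^{k/2},\qquad \mu_\ell\le\mu_k/\mu_2. \tag{11}
$$

Fix an even $k\ge2$ and a chain

$$
F=\sum_{\mathbf i}x_{i_1}\cdots x_{i_k}F_{\mathbf i},\qquad F_{\mathbf i}=W^{(1)}_{i_1}\cdots W^{(k)}_{i_k}.
$$

If the index $j$ occurs $\alpha_j$ times in the word $\mathbf i$, then $\Pi_k$ replaces its monomial by $\prod_jp_{\alpha_j}(x_j)$. This product has squared norm at most $\alpha!=\prod_j\alpha_j!$, and there are $k!/\alpha!$ words of type $\alpha$. Cauchy–Schwarz and $\sum_{\mathbf i}F_{\mathbf i}^\dagger F_{\mathbf i}\le I$ give

$$
\|\Pi_kF\|^2\le k!\sum_{\mathbf i}\|F_{\mathbf i}\|^2\le k!.
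$$

The same holds for $F^\dagger$. Applying Eq. (5) to the Hermitian part of a suitable phase multiple of $F$, we find

$$
|\varphi(\Pi_kF)|\le\sqrt{k!\,C_k}. \tag{12}
$$

We next show that $\Pi_kF-F$ is a combination of shorter chains. Define polynomials $\kappa_m$ by the moment–cumulant relation

$$
p_m=\sum_\pi\prod_{J\in\pi}\kappa_{|J|},
$$

where $\pi$ runs over the set partitions of $\{1,\dots,m\}$. Thus $\kappa_1(y)=y$ and $\kappa_2=-1$. Each $p_m$ is monic and has the parity of $m$. By induction, $\kappa_m$ has that parity and has degree at most $m-2$ for all $m\ge2$. Substitution gives

$$
\Pi_kF=\sum_{\pi}\ \sum_{\mathbf i\sim\pi}\ \prod_{J\in\pi}\kappa_{|J|}(x_{i_J})\,F_{\mathbf i}. \tag{13}
$$

Here $\pi$ partitions $\{1,\dots,k\}$, and $\mathbf i\sim\pi$ means that $\mathbf i$ has a single value $i_J$ on each block $J$. Different blocks may share a value. The partition into singletons contributes $F$.

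For every other partition, expand each $\kappa_{|J|}$ into monomials $y^{m_J}$. We enforce the equality of indices in a block with $|J|\ge2$ by an auxiliary register $\mathbb C^n$, much as in Buchholz's estimates for pairings [19]. The factors in that block are replaced as follows:

- The leftmost becomes the contraction $\sum_iW_i\otimes\langle i|$.
- The rightmost becomes the contraction $\sum_iW_i\otimes|i\rangle$.
- Exactly $m_J$ of the $|J|-2$ interior factors become links $\sum_ix_iW_i\otimes|i\rangle\langle i|$.
- The other interior factors become contractions $\sum_iW_i\otimes|i\rangle\langle i|$.

Every factor acts as the identity on the registers of other blocks. Each monomial term of Eq. (13) is then a chain of even length at most $k-2$. The total absolute coefficient of these chains is at most

$$
a_k=\sum_{\pi\ne\text{singletons}}\ \prod_{J\in\pi}|\kappa_{|J|}|_1, \tag{14}
$$

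where $|\cdot|_1$ is the sum of the absolute coefficients of a polynomial. The constant $a_k\ge1$ depends only on $k$ and the input distribution. For example, $a_2=1$, and $a_4=9$ for Gaussian inputs.

Suppose $\mu_2\ge a_k$. Equations (11)–(14) give $|\varphi(F)|\le\sqrt{k!\,C_k}+a_k\mu_k/\mu_2$. Taking the supremum over $F$,

$$
\sqrt{k!\,C_k}\ge\mu_k\Big(1-\frac{a_k}{\mu_2}\Big)\ge\mu_2^{k/2-1}(\mu_2-a_k). \tag{15}
$$

It remains to compare $\mu_2$ with the memory. For a commuting encoding, $W=S^{-1/2}Y$ is a Hermitian link, with the inverse taken on the support of $S$. Then

$$
C_1^2=\varphi(S^{1/2}W)^2\le C_1\,\varphi(W^2),
$$

so $\mu_2\ge C_1$. For a general encoding, Appendix A constructs an auxiliary encoding whose capacities are no larger and whose $\mu_2$ is at least $C_1/4$. We apply Eq. (15) to that encoding.

Collecting Eqs. (6), (10) and (15), we have proved the following.

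**Theorem.** *For inputs satisfying Eq. (1), every encoding obeys three bounds.*

*i) At quadratic order,*
$$C_2\ge\tfrac12(C_1-1)_+^2 .$$

*ii) For every $z>0$,*
$$\sum_{k\ge0}C_kz^k\ge\exp\Big(\frac{zC_1}{1+z}\Big).$$
*In particular, $\sum_{k\ge2}C_k\ge e^{C_1/2}-1-C_1$.*

*iii) For every even $k\ge2$,*
$$C_k\ge\frac{s^{k-2}(s-a_k)_+^2}{k!},$$
*where $s=C_1/4$ in general and $s=C_1$ for commuting encodings.*

By i), a linear encoding has $C_1\le1$. By iii), a state that is a polynomial of degree $D$ in the input has $C_1\le4a_k$ for any even $k>D$. Thus a reservoir whose Volterra series stops at a given order has bounded single-shot memory, however large it is.

The theorem extends to readouts that average $M$ shots. The capacity $c^{(M)}$ is defined by replacing $\operatorname{Tr}\bar\rho O^2$ in Eq. (2) with

$$
\mathbb E\big[\langle O\rangle_x^2+\operatorname{Var}_x(O)/M\big].
$$

This lies between $\operatorname{Tr}\bar\rho O^2/M$ and $\operatorname{Tr}\bar\rho O^2$, so $c\le c^{(M)}\le Mc$. All three bounds therefore hold with $C_k^{(M)}$ on the left and $C_1^{(M)}/M$ on the right. A linear encoding has $C_1^{(M)}\le M$.

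## III. Finite dimensional systems

We now show that finite dimensional encodings approach the bounds, and revisit the linear exceptions of Ref. [2].

### A. Discrete input encodings

#### 1. State re-initialization

Let $\xi$ be a standard normal variable and $\mathrm{He}_k$ the monic Hermite polynomials. For $q\ge0$ with $\mathbb Eq(\xi)=1$ and $\mathbb Eq(\xi)^2<\infty$, put

$$
\hat q_k=\mathbb E[q(\xi)\mathrm{He}_k(\xi)]/\sqrt{k!}.
$$

For each input distribution satisfying Eq. (1), Appendix B constructs re-initializations of finitely many qubits into diagonal states such that

$$
\sum_k|C_k-\hat q_k^2|\to0. \tag{16}
$$

Let $q$ be the density, relative to $\xi$, of a normal variable with mean $\sqrt m$ and variance $1-v$, where $0<v<1$. The Hermite generating function gives $\hat q_k^2=v^k\,\mathrm{He}_k(\sqrt{m/v})^2/k!$. Letting $v\to1$ along a diagonal sequence, we obtain encodings with

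$$
C_1\to m,\qquad C_k\to\frac{\mathrm{He}_k(\sqrt m)^2}{k!}\quad\text{for every }k. \tag{17}
$$

At $k=2$ the limit is $(m-1)^2/2$. Bound i) is therefore optimal at every $C_1\ge1$.

For fixed $k$ and large $m$, the limit is $[1+O(1/m)]\,m^k/k!$. The power in iii) is therefore optimal. For commuting encodings, and hence for fixed measurements, so is the leading constant.

For ii), choose $v=1-1/m$ with $m>1$. Mehler's formula gives, for $0<z\le1$,

$$
\sum_k\hat q_k^2z^k=\frac{1}{\sqrt{1-z^2v^2}}\exp\Big(\frac{zm}{1+zv}\Big)\le\sqrt{em}\,\exp\Big(\frac{zm}{1+z}\Big).
$$

Here we used $1-z^2v^2\ge1/m$, and that the two exponents differ by $z^2/[(1+z)(1+zv)]\le1/2$. The exponent in ii) is thus optimal for every $z\in(0,1]$.

No analogue of iii) holds at an odd degree $k\ge3$. Let $q$ describe a mixture of unit-variance normals with means $\lambda$ and $-2\lambda$, and weights in the ratio $2^k:1$. A unit-variance normal of mean $a$ has $\mathbb E\,\mathrm{He}_k=a^k$. Hence $\hat q_k=0$, while $\hat q_1=\lambda(2^k-2)/(2^k+1)$ is arbitrarily large.

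#### 2. Linear input channels

Suppose the input channel is affine in an $N$-component input vector, as for the linear channel mixtures discussed in Ref. [2]. The reservoir state is then affine in the vector injected at any one time step. It remains so after averaging over all other steps.

By i), the memory capacities of those $N$ components sum to at most one, whatever the internal dynamics. Loading more than one unit per step therefore requires a nonlinear input channel.

The $M$-shot ceiling is also optimal. For $N$ binary inputs, take the linear encoding

$$
\rho(x)=\frac1N\sum_i|i\rangle\langle i|\otimes\frac{I+x_i\sigma_z}{2}.
$$

Optimizing a multiple of $|i\rangle\langle i|\otimes\sigma_z$ gives $c^{(M)}(x_i)\ge M/(N+M-1)$. Hence $C_1^{(M)}\to M$ as $N\to\infty$.

### B. Continuous input encodings

Reference [2] argues that finite dimensional systems admit no linear continuous encoding, on the grounds that the adjoint dissipator has traceless output. For a jump operator $V$ and an observable $O$, however, that trace is $\operatorname{Tr}([V,V^\dagger]O)$, which need not vanish.

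In fact linear encodings exist. With $\mathcal D[V]\rho=V\rho V^\dagger-\frac12\{V^\dagger V,\rho\}$ and $|u(t)|\le1$, consider

$$
\partial_t\rho=\frac\gamma2(1+u)\,\mathcal D[\sigma_+]\rho+\frac\gamma2(1-u)\,\mathcal D[\sigma_-]\rho .
$$

Then $\partial_t\langle\sigma_z\rangle=\gamma(u-\langle\sigma_z\rangle)$, while $\langle\sigma_x\rangle$ and $\langle\sigma_y\rangle$ decay at the fixed rate $\gamma/2$. Every expectation value is affine in the signal.

For binary inputs each held for a time $\Delta$, the state after washout has

$$
\langle\sigma_z\rangle=(1-e^{-\gamma\Delta})\sum_{i\ge1}e^{-(i-1)\gamma\Delta}x_i .
$$

Equation (3) gives $C_1=\tanh(\gamma\Delta/2)$, which takes every value in $(0,1)$. The correct obstruction is thus a memory threshold: linearity is possible below $C_1=1$ and impossible above it.

## IV. Infinite dimensional systems

The theorem makes no assumption on energy or Gaussianity, so it applies unchanged to oscillators.

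Reference [2] classifies displacement encodings as linear because the quadrature means are linear in the input. The second moments, however, are quadratic in the displacement. Our bounds show that some such nonlinearity is necessary. When a linear oscillator network has $C_1>1$ and linear means, the required nonlinear capacity must reside in its other observables.

Reference [2] also leaves open whether dissipative couplings could provide further linear encodings in infinite dimensions. Any such encoding that is linear in the signal has $C_1\le1$. The qubit of Section III B already approaches this value, so infinite dimensions do not raise the ceiling.

## V. Conclusion

We have replaced the case-by-case observation that QRC encodings are usually nonlinear with quantitative bounds for every encoding. Beyond one unit of single-shot memory, nonlinearity is unavoidable. The smallest possible quadratic capacity is $(C_1-1)^2/2$, every even order eventually appears, and the linear share of the total capacity is at most $C_1e^{-C_1/2}$. By Eq. (7), large memory of bounded inputs also forces products of different inputs.

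These bounds give a baseline for benchmarks. Nonlinear capacity up to this level follows from memory alone, and is not evidence of a special feature of the dynamics.

The results concern independent inputs, finitely many shots, and either all observables or all functions of a measurement outcome. A readout restricted to a few observables can miss the nonlinearity. The bounds also become empty as $M\to\infty$ at fixed memory, so they do not conflict with the trade-off for exact expectation values [5–7]. We have not determined whether the factor $4$ in iii) can be removed for noncommuting encodings when $k\ge4$.

## Appendix A: Even orders for noncommuting encodings

We first make the mean state tracial, using a layer decomposition in the style of Connes [20]. Let $\lambda_1\ge\dots\ge\lambda_d>\lambda_{d+1}=0$, where $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\bar\rho$. Put $E(x)=\bar\rho^{-1/2}\rho(x)\bar\rho^{-1/2}$, and let $E^{(r)}$ be its leading $r\times r$ block in the eigenbasis. Define

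$$
\tilde\rho(x)=\bigoplus_r(\lambda_r-\lambda_{r+1})E^{(r)}(x),
$$

omitting blocks of zero weight. This operator is positive and has trace $\sum_a\lambda_aE_{aa}=1$. Its mean is a positive multiple of the identity on each block.

With $E_f=\mathbb E[fE]$, Eq. (3) gives

$$
c(f)=\sum_{a,b}\frac{2\lambda_a\lambda_b}{\lambda_a+\lambda_b}|(E_f)_{ab}|^2,\qquad
\tilde c(f)=\sum_{a,b}\min(\lambda_a,\lambda_b)\,|(E_f)_{ab}|^2 .
$$

Hence $\tilde C_k\le C_k\le2\tilde C_k$. It suffices to prove $\tilde\mu_2\ge\tilde C_1/2$.

From here on, $L_i$, $Y$ and $\varphi$ refer to $\tilde\rho$, and all matrices are block diagonal. On constant matrices $\varphi$ is a faithful trace, which we denote by $\tau$. We use a factorization of the kind that appears in noncommutative Khintchine inequalities [21], and derive the form we need.

Add $L_0=\epsilon I$, with $\epsilon>0$. For $T>0$, let $W_i$ be the Hermitian solution of $TW_i+W_iT=2L_i$, and consider

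$$
G(T)=\tau(T)+\sum_{i=0}^n\tau(L_iW_i).
$$

Each summand equals $\tau(TW_i^2)\ge0$, and the one with $i=0$ equals $\epsilon^2\tau(T^{-1})$. So $G$ diverges when $T$ becomes unbounded or singular, and it has a minimizer $T>0$.

Varying the equation for $W_i$ gives $\delta\tau(L_iW_i)=-\tau(W_i^2\,\delta T)$. At the minimizer, therefore,

$$
\sum_{i=0}^nW_i^2=I.
$$

In particular, $W=\sum_{i\ge1}x_iW_i$ is a link. Since $\tau(TW_iTW_i)\ge0$,

$$
\tilde C_1+\epsilon^2=\sum_{i=0}^n\tau(L_i^2)=\tfrac12\sum_{i=0}^n\big[\tau(T^2W_i^2)+\tau(TW_iTW_i)\big]\ge\tfrac12\tau(T^2).
$$

Finally, $Y=(TW+WT)/2$, so

$$
\tilde C_1^2=\big(\operatorname{Re}\varphi(TW)\big)^2\le\tau(T^2)\,\varphi(W^2)\le2(\tilde C_1+\epsilon^2)\,\tilde\mu_2 .
$$

Letting $\epsilon\to0$ gives $\tilde\mu_2\ge\tilde C_1/2\ge C_1/4$.

## Appendix B: Encodings that approach the bounds

We prove Eq. (16). By $L^2$ approximation, we may assume that $q$ is continuous and $\delta\le q\le1/\delta$ for some $\delta>0$. On $n$ qubits, with basis states labeled by $w\in\{\pm1\}^n$, set

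$$
\rho(x)=2^{-n}\sum_w\frac{q(w\cdot x/\sqrt n)}{\mathcal Z(x)}\,|w\rangle\langle w|,\qquad
\mathcal Z(x)=2^{-n}\sum_wq(w\cdot x/\sqrt n).
$$

The function $\mathcal Z$ and the input distribution are invariant under sign flips, and each $h_\alpha$ changes at most by a sign. Hence $\bar\rho$ is maximally mixed, and Eq. (3) gives

$$
C_k=\mathbb E(\Pi_kf)^2,\qquad f=q(\xi_n)/\mathcal Z,\qquad\xi_n=\sum_ix_i/\sqrt n .
$$

For independent uniform signs $w_i,w_i'$, the pair $(w_ix_i,w_i'x_i)$ has identity covariance. The central limit theorem in one and two dimensions then gives $\mathbb E\mathcal Z\to1$ and $\mathbb E\mathcal Z^2\to1$. Since $\mathcal Z\ge\delta$, we have $f-q(\xi_n)\to0$ in $L^2$, and

$$
\sum_kC_k=\mathbb Ef^2\to\mathbb Eq(\xi)^2=\sum_k\hat q_k^2. \tag{B1}
$$

Now consider the normalized degree-$k$ function

$$
g_k=\binom nk^{-1/2}\sum_{i_1<\dots<i_k}x_{i_1}\cdots x_{i_k}.
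$$

The second power sum of the numbers $x_i/\sqrt n$ tends to one in probability, and all higher power sums tend to zero. Newton's identities then give the standard limit $g_k-\mathrm{He}_k(\xi_n)/\sqrt{k!}\to0$ in probability.

The variables $q(\xi_n)g_k$ are bounded in $L^2$ and hence uniformly integrable, so $\mathbb E[fg_k]\to\hat q_k$. It follows that $\liminf C_k\ge\hat q_k^2$ for each $k$. Dominated convergence gives $\sum_k(\hat q_k^2-C_k)_+\to0$. Together with Eq. (B1), this proves Eq. (16).
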